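\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Finite quotients of XL-type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

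\begin{document}
\maketitle

\begin{abstract}
We prove that an Artin group of extra-large type is determined, among all Artin groups, by its finite quotients. There is no restriction on the shape of the presentation graph.

When the graph is complete and has at least three vertices, we also find all the automorphisms of the profinite completion. Up to conjugation, each of them comes from an automorphism of the Artin group. In particular, the completion has a finite outer automorphism group.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Let $\Gamma$ be a \textbf{presentation graph}, that is, a finite simplicial graph with an integer label $m_e\geq 2$ on each edge $e$. The \textbf{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to one relation
\[\underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e}\]
for each edge $e=\{s,t\}$. Adding the relations $s^2=1$ gives the \textbf{Coxeter group} $W_\Gamma$. We ask how much of $A_\Gamma$ can be seen in its finite quotients. Two finitely generated groups have the same finite quotients exactly when their profinite completions are isomorphic \cite{DFPR}, so this leads to two problems about $\wh{A}_\Gamma$.

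\medskip

\textit{Profinite rigidity.} One cannot expect an Artin group to be determined by its completion among all finitely generated residually finite groups. This fails for some right-angled Artin groups \cite{CHMV} and for braid groups \cite{NB}. The natural problem is therefore to decide which Artin groups are determined \textit{among Artin groups}, see \cite[Section 1]{HNRSV}. Right-angled Artin groups are distinguished from one another by their completions \cite{KW}, and Liu has shown that they are distinguished from all other Artin groups \cite{Liu}. Irreducible Artin groups of spherical type are distinguished from one another, by independent work of Gavazzi--Haladjian--Paris \cite{GHP} and of Hughes--Ng--Ragosta--Scherich--Verberne \cite{HNRSV}.

For Artin groups with large labels, the known results concern the discrete groups. Vaskou solved the isomorphism problem when all labels are at least $3$ \cite{Vas1}, and Martin--Vaskou proved that this condition is invariant under isomorphism \cite{MV}. On the Coxeter side, Hughes--M\"oller--Varghese showed that when all labels are at least $4$, the completion determines $W_\Gamma$ among Coxeter groups up to finitely many possibilities \cite{HMV}.

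\medskip

\textit{Automorphisms of the completion.} A completion may be far more symmetric than the group it comes from. For instance, the outer automorphism group of a profinite braid group on at least four strands contains the Grothendieck--Teichm\"uller group \cite{MN}, while that of the discrete braid group has order $2$. One would like to know whether this behaviour is typical of Artin groups.

\paragraph{Statement of results.} We say that $\Gamma$ and $A_\Gamma$ are of \textbf{extra-large type}, or \textbf{XL-type}, if every label is at least $4$. Our main result settles the first problem for this class.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be of XL-type and let $\Gamma'$ be any presentation graph. The following are equivalent:
\begin{enumerate}
\item $A_\Gamma$ and $A_{\Gamma'}$ have the same finite quotients;
\item $A_\Gamma$ and $A_{\Gamma'}$ are isomorphic;
\item $\Gamma$ and $\Gamma'$ are twist equivalent, in the sense of \cite{BMMN}.
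\end{enumerate}
\end{theorem}

Twisting does not change the number of vertices or the list of labels, and it has no effect on a complete graph. Hence:

\begin{corollary}
Among Artin groups, being of XL-type is detected by finite quotients. The finite quotients of an XL-type Artin group determine the number of vertices of $\Gamma$ and its labels, with multiplicities. If $\Gamma$ is complete, they determine the labelled graph itself.
\end{corollary}

For complete graphs we also solve the second problem. Write $\Aut(\Gamma)$ for the group of label-preserving automorphisms of $\Gamma$, and call \textbf{inversion} the automorphism sending every generator to its inverse.

\begin{theorem}\label{thm:aut}
Let $\Gamma$ be a complete graph of XL-type with at least three vertices. Every automorphism of $\wh{A}_\Gamma$ is the product of an inner automorphism, an element of $\Aut(\Gamma)$ and a power of the inversion. Moreover, $\Out(\wh A_\Gamma)\cong\Aut(\Gamma)\times\Z/2$.
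\end{theorem}

Together with Vaskou's computation of $\Aut(A_\Gamma)$ in \cite{Vas2}, this shows that the natural map $\Out(A_\Gamma)\to\Out(\wh A_\Gamma)$ is an isomorphism for these graphs.

\paragraph{Outline of the proofs.} We do not use residual finiteness of $A_\Gamma$, and we make no assumption on the geometry of $A_{\Gamma'}$.

\medskip

\textit{Step 1:} In Section~\ref{sec:fill} we write $\wh A_\Gamma$ as an inverse limit of completions of hyperbolic quotients $G_N$, obtained by killing large powers of the generators and of the centres of the dihedral subgroups. Quotients of this kind were studied by Mangioni--Sisto \cite{MS}, and the related Shephard groups by Goldman \cite{Gol}. We construct quasiconvex walls for $G_N$ and deduce that it is virtually special.

\medskip

\textit{Step 2:} In Section~\ref{sec:dihedral} we recognise the dihedral subgroups of $\wh A_\Gamma$ by means of centralisers, as is done for the discrete groups in \cite{Cri,MV,BMV}. It follows that $\Gamma'$ is of XL-type. Once isolated vertices are removed, it also follows that an isomorphism $\wh A_{\Gamma'}\to\wh A_\Gamma$ descends to the completions of the Coxeter groups.

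\medskip

\textit{Step 3:} In Section~\ref{sec:cycles} we study cycles of standard trees. Blufstein--Martin--Vaskou used the Gauss--Bonnet formula to confine such a cycle to one chamber, when the labels are at least $6$ and consecutive trees generate dihedral Artin groups \cite{BMV}. We need a variant with a different hypothesis, namely that the cycle is not a sum of shorter cycles. Separability of products of quasiconvex subgroups then carries this variant over to the completion.

\medskip

\textit{Step 4:} In Section~\ref{sec:rigid} we use these cycles to build a reflection-preserving isomorphism $W_{\Gamma'}\to W_\Gamma$. As in \cite{Vas1}, a theorem of M\"uhlherr--Weidmann then gives twist equivalence. Theorem~\ref{thm:aut} is proved in Section~\ref{sec:aut}.

\paragraph{The role of the hypotheses.} The walls of Step 1 require labels at least $4$, since Lemma~\ref{lem:link}(3) fails for the label $3$. We leave the following open:

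\begin{question}
Does Theorem~\ref{thm:main} remain true if the labels of $\Gamma$ are only assumed to be at least $3$?
\end{question}

\begin{example}
Theorem~\ref{thm:aut} fails for a single edge. If the label $m$ is odd, then $A_\Gamma\cong\gen{x,y\mid x^m=y^2}$. For every $\lambda\in\wh\Z^\times$, the assignment $x\mapsto x^\lambda$, $y\mapsto y^\lambda$ defines an automorphism of $\wh A_\Gamma$ that acts by $\lambda$ on the abelianisation. Thus $\Out(\wh A_\Gamma)$ is uncountable.
\end{example}

\section{Background}

Homomorphisms of profinite groups are continuous, and a bar denotes closure. We use the same symbol for an element of a group and for its image in the completion. The centraliser of $g$ is written $C(g)$. If $g$ lies in a profinite group and $p$ is a prime, then $g_p$ is the $p$-component of $g$.

\subsection{Artin groups and linking numbers}

Let $e=\{s,t\}$ be an edge of $\Gamma$. We write $A_e$ and $W_e$ for the subgroups of $A_\Gamma$ and $W_\Gamma$ generated by $s$ and $t$. Put $k_e=m_e/2$ if $m_e$ is even and $k_e=m_e$ if $m_e$ is odd, and set
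\[x_e=st,\qquad \Delta_e=sts\cdots\ (m_e\text{ letters}),\qquad z_e=x_e^{k_e}.\]
The element $z_e$ is central in $A_e$. It equals $\Delta_e$ if $m_e$ is even and $\Delta_e^2$ if $m_e$ is odd. In the odd case, conjugation by $\Delta_e$ exchanges $s$ and $t$. Let $\ell:\wh A_\Gamma\to\wh\Z$ send every generator to $1$.

\begin{definition}
A triple $(g,a,b)$ of elements of a profinite group is a \textbf{hinge} if $g$ commutes with $a$ and with $b$, and some homomorphism from a closed subgroup to $\wh\Z^n$ sends $g^2,a^2,b^2$ to linearly independent vectors of $\Z^n$.
\end{definition}

\begin{lemma}\label{lem:linking}
Let $\Gamma$ be any presentation graph and $e=\{s,t\}$ an edge. The following hold in $\wh A_\Gamma$.
\begin{enumerate}
\item If $m_e\geq3$, then $(z_e,s,t)$ is a hinge.
\item If $f\neq e$ is another edge containing $s$, then $(s,z_e,z_f)$ is a hinge.
\item If $m_e=2$, then $\ol{\gen{s^2,t^2}}\cong\wh\Z^2$.
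\item If $m_e=3$, then the map $A_e\to W_e\cong S_3$ extends to $C(z_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $W_\Gamma$ is residually finite. Choose a finite quotient $F$ of it that is injective on the union of the subgroups $W_f$. Let $R\subseteq F$ be the image of the set of reflections, and $R_f\subseteq R$ the image of the $m_f$ reflections of $W_f$. Following Tits \cite{Tits}, send each generator $s$ to $(\mathbf 1_{\{s\}},s)\in\Z^R\rtimes F$. Both sides of the relation attached to $f$ have first coordinate $\mathbf 1_{R_f}$, so this defines a homomorphism $\wh A_\Gamma\to\wh\Z^R\rtimes F$.

It sends $s^2$ to the vector $2\cdot\mathbf 1_{\{s\}}$, and $\Delta_f^2$ to $2\cdot\mathbf 1_{R_f}$. Since $R_e\cap R_f=e\cap f$ for $e\neq f$, we get (1), (2) and (3). If $m_e=3$, an element commuting with $z_e=\Delta_e^2$ permutes the three elements of $R_e$, which gives (4).
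\end{proof}

\subsection{Virtually special hyperbolic groups}

A group is \textbf{virtually special} if some finite-index subgroup is the fundamental group of a compact special cube complex. Hyperbolic Coxeter groups are virtually special \cite{HW10}. A quasiconvex subgroup of a virtually special hyperbolic group is virtually special and separable \cite{HW08}. As the same holds for its finite-index subgroups, its closure in the completion is its own profinite completion. We also recall that centralisers of elements in a hyperbolic group are quasiconvex.

\begin{theorem}[Wise \cite{Wise}]\label{thm:wise}
Suppose that a hyperbolic group splits as a finite graph of groups with quasiconvex edge groups. Then the vertex groups are quasiconvex. If they are virtually special, so is the whole group.
\end{theorem}

\begin{theorem}\label{thm:tools}
Let $G$ be hyperbolic and virtually special.
\begin{enumerate}
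\item \textup{(Minasyan \cite{Min})} A product of finitely many cosets of quasiconvex subgroups is closed in the profinite topology of $G$.
\item \textup{(Wilton--Zalesskii \cite[Theorem D]{WZ})} No closed subgroup of $\wh G$ is isomorphic to $\Z_p^2$.
\item \textup{(Wilton--Zalesskii \cite{WZ})} Let $H_1,\dots,H_n$ be quasiconvex subgroups such that, for $g\in G$, the group $H_i\cap gH_jg^{-1}$ is finite unless $i=j$ and $g\in H_i$. Then their closures have the same property in $\wh G$.
\item \textup{(Boggi--Zalesskii \cite[Corollary D]{BZ})} Every finite abelian subgroup of $\wh G$ is conjugate into $G$. Finite-order elements of $G$ that are conjugate in $\wh G$ are conjugate in $G$. The centraliser in $\wh G$ of a finite-order element of $G$ is the closure of its centraliser in $G$.
\end{enumerate}
\end{theorem}

\subsection{Quotients of dihedral Artin groups}

\begin{convention}
From now on, $N$ ranges over the factorials that are larger than $10$ and than all the labels in sight. These integers are even, and are totally ordered by divisibility.
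\end{convention}

For an edge $e=\{s,t\}$, let $Q_e$ be the quotient of $A_e$ by the relations $s^N=t^N=z_e^N=1$. Let $L_e$ be the bipartite graph whose vertices are the left cosets of $\gen s$ and of $\gen t$ in $Q_e$, with an edge $g$ joining $g\gen s$ to $g\gen t$ for each $g\in Q_e$. If $m_e=2$, then $Q_e=(\Z/N)^2$ and $L_e$ is complete bipartite.

Suppose that $m=m_e\geq4$. Let $\mathcal T$ be the tiling of $\mathbb H^2$ by regular $m$-gons, with $N$ of them around each vertex. The quotient $Q_e/\gen{z_e}$ is the triangle group of type $(N,N,m/2)$ if $m$ is even, and of type $(2,m,N)$ if $m$ is odd. It acts on $\mathcal T$, transitively on edges. The elements $s$ and $t$ act as rotations of angle $2\pi/N$ about the ends $p_s,p_t$ of an edge. In $Q_e$, the stabilisers of $p_s$, of this edge, and of a suitable adjacent polygon are $\gen{s,z_e}$, $\gen{\Delta_e}$ and $\gen{x_e}$ respectively. Goldman showed that $z_e$ still has infinite order once the relations $s^N=t^N=1$ are imposed \cite{Gol}. Thus $z_e$ has order $N$ in $Q_e$, and $\gen{s,z_e}\cong(\Z/N)^2$.

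The map $g\gen s\mapsto gp_s$, $g\gen t\mapsto gp_t$ is a regular covering of graphs $L_e\to\mathcal T^{(1)}$. Its deck group is $\gen{\Delta_e}$, acting on edges by right multiplication. The edges $g,gs,gst,\dots,g\Delta_e$ project to consecutive sides of a polygon, and the direction of travel does not depend on $g$ or on the order of $s$ and $t$. Hence a simple closed curve enclosing $a$ polygons has monodromy $\Delta_e^{\pm a}$.

Suppose that this curve has length $n$ and encloses $i$ vertices. Euler's formula gives $a(m-2)=n-2+2i$, and counting corners gives $ma\geq n+Ni$. As $m\leq2(m-2)$, we get $(N-4)i\leq n-4$. Therefore
\begin{equation}\label{eq:area}
n=2+a(m-2)\qquad\text{whenever } n<N.
\end{equation}

\begin{lemma}\label{lem:link}
Assume that $m_e\geq 4$.
\begin{enumerate}
\item The girth of $L_e$ is at least $8$.
\item A non-trivial power of $s$ fixes exactly those vertices of $L_e$ that lie over $p_s$. They all have stabiliser $\gen s$, and are pairwise at distance at least $4$.
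\item Let $\Lambda_0$ be the union of the edges belonging to $\gen{s^2,t^2}$, and let $\Lambda$ be the union of all edges that meet $\Lambda_0$. Then $\Lambda$ is a tree, and it contains every non-backtracking path of length at most $2$ whose ends are in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:area}, the girth of $\mathcal T^{(1)}$ is $m_e\geq4$. A cycle of length less than $8$ in $L_e$ would thus project to a simple closed curve enclosing one or two polygons. Such a curve has non-trivial monodromy, which proves (1). For (2), a non-trivial rotation has a single fixed point, and the deck group commutes with the action of $Q_e$. The distance bound comes from the girth of $\mathcal T^{(1)}$.

For (3), make each polygon of $\mathcal T$ regular and right-angled, Euclidean if $m_e=4$ and hyperbolic otherwise. The resulting metric is CAT(0). A non-backtracking path in $\Lambda_0$ projects to a path that leaves at least two polygons on either side at each vertex, hence to a geodesic. In particular, $\Lambda_0$ is a tree. If (3) failed, there would be a non-backtracking path $\alpha$ of length at most $4$ that meets $\Lambda_0$ only at its ends. Let $\beta$ be the path in $\Lambda_0$ with the same ends. Since $\beta$ projects to a geodesic, it is no longer than $\alpha$. By (1), both have length $4$. By uniqueness of geodesics they have the same projection, so $\alpha=\beta$, a contradiction.
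\end{proof}

\section{Virtually special quotients}\label{sec:fill}

At one point we will have to work with a class slightly larger than XL-type. We call $\Gamma$ \textbf{admissible} if each edge either has label at least $4$, or has label $2$ and an endpoint of valence one. For such a graph we set
\[G_N=A_\Gamma\big/\gen{\!\gen{\,s^N,\ z_e^N\mid s\in V(\Gamma),\ e\in E(\Gamma)\,}\!}.\]
Every finite quotient of $A_\Gamma$ factors through some $G_N$, so $\wh A_\Gamma=\varprojlim\wh G_N$. Each $G_N$ maps onto $W_\Gamma$. This section is devoted to the next statement, and to the torsion of $G_N$.

\begin{proposition}\label{prop:special}
If $\Gamma$ is admissible, then $G_N$ is hyperbolic and virtually special.
\end{proposition}

\subsection{The complex}

Let $K$ be the cone over the barycentric subdivision of $\Gamma$. Its vertices are the apex, the vertices $v_s$ for $s\in V(\Gamma)$, and the vertices $v_e$ for $e\in E(\Gamma)$. They are said to be of \textbf{type} $0$, $1$ and $2$ respectively. Assigning to them the groups $1$, $\gen s\cong\Z/N$ and $Q_e$ gives a simple complex of groups with direct limit $G_N$.

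Make each triangle Euclidean, with angles $\pi/3,\pi/2,\pi/6$ at its vertices of types $0,1,2$. Over an edge labelled $2$, use $\pi/4,\pi/2,\pi/4$ instead. The links in the local developments are the subdivision of $\Gamma$, complete bipartite graphs, and the subdivisions of the $L_e$. By Lemma~\ref{lem:link}(1), none of them has a cycle shorter than $2\pi$. By \cite[II.12.28]{BH}, the local groups embed in $G_N$, and $G_N$ acts on a CAT(0) complex $D$ with strict fundamental domain $K$. The translates of $K$ are the \textbf{chambers}. The \textbf{panel} of a type $1$ vertex is the union of the edges joining it to type $2$ vertices.

Using $\Z/2$ and $W_e$ as local groups instead gives the Davis complex $D_W$ of $W_\Gamma$, together with an equivariant map $D\to D_W$. In $D_W$, the graph $L_e$ is replaced by a cycle of length $2m_e$, a reflection fixes two opposite vertices of this cycle, and $\Lambda$ is a path with three edges. So Lemma~\ref{lem:link} holds there as well.

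\begin{lemma}\label{lem:hyp}
Let $\Gamma$ be of XL-type. Then $G_N$ is hyperbolic, and a finitely generated subgroup acting cocompactly on a convex subcomplex of $D$ is quasiconvex. The same holds for $W_\Gamma$ acting on $D_W$.
\end{lemma}

\begin{proof}
The link condition still holds for hyperbolic triangles with angles $\pi/3,\pi/2,\pi/7$. So both complexes are Gromov hyperbolic and satisfy a linear isoperimetric inequality. This settles the case of $W_\Gamma$, whose action is proper.

Every edge of $D$ has a finite stabiliser and lies in finitely many triangles. By the isoperimetric inequality, it lies in finitely many circuits of each length. Hence $G_N$ is hyperbolic relative to the groups $Q_e$ \cite{Bow}. These groups are hyperbolic, so $G_N$ is hyperbolic \cite{Osi}. A subgroup as in the statement is relatively quasiconvex by \cite{MPW}. Its intersections with conjugates of the $Q_e$ are finitely generated, hence undistorted, as $Q_e$ is virtually a surface group. It is therefore undistorted in $G_N$ \cite{Hru}.
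\end{proof}

\subsection{Walls}

In this subsection, $\Gamma$ is of XL-type and has no isolated vertex. The construction applies to both $D$ and $D_W$.

Choose a point $y_{s,e}$ inside each edge $[v_s,v_e]$ of $K$. For $e=\{s,t\}$, let $\alpha_e\subset K$ be the frontier of a regular neighbourhood of $v_e$, chosen to be an arc from $y_{s,e}$ to $y_{t,e}$. For $t\in V(\Gamma)$, let $\beta_t\subset K$ be the frontier of a regular neighbourhood of the panel of $v_t$. It is a tree, and we choose it so that it meets the other panels exactly in the points $y_{s,\{s,t\}}$, where $s$ runs over the neighbours of $t$. The translates of the $\alpha_e$ and of the $\beta_t$ are called \textbf{pieces}.

\begin{definition}
For a group element $g$, an edge $e=\{s,t\}$ and a choice of endpoint $s$, the set of pieces
\[\{gs^i\alpha_e\mid i\text{ even}\}\cup\{gs^i\beta_t\mid i\text{ odd}\}\]
is a \textbf{junction} at $gy_{s,e}$. Lying in a common junction generates an equivalence relation on pieces. A \textbf{wall} is the graph obtained by gluing the pieces of one class at their junctions. Its \textbf{carrier} is obtained by taking one copy of the ambient chamber for each piece, and gluing these copies along the panel of $gv_s$ at each junction as above.
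\end{definition}

A junction has exactly one piece in each chamber containing $gy_{s,e}$. Wherever a piece meets a panel, it belongs to exactly one junction.

\begin{lemma}\label{lem:wall}
The carrier of a wall embeds as a convex subcomplex. The wall is an embedded two-sided tree, with at most one piece in each chamber. Its stabiliser is virtually free and quasiconvex.
\end{lemma}

\begin{proof}
We check that the natural map from the carrier to the complex is a local isometry. Near a point that is not a type $2$ vertex, the carrier consists of one chamber or of all the chambers through that point, and this is clear. The link of a type $2$ vertex of the carrier maps to some $L_e$, with $e=\{s,t\}$. Call a vertex of this link \textit{glued} if a junction occurs along the corresponding panel. If no two glued vertices are adjacent, the link is an edge or a full star.

Otherwise, both panels of $gv_s$ and $gv_t$ are glued in some chamber $gK$. The piece in $gK$ is then $g\alpha_e$, or $g\beta_u$ for a common neighbour $u$ of $s$ and $t$. For even $i$, the piece in $gs^iK$ is of the same kind. For odd $i$, it is $gs^i\beta_t$ or $gs^i\alpha_{\{s,u\}}$, and neither meets the panel of $gs^iv_t$. The same holds with $s$ and $t$ exchanged. So the link maps locally injectively onto the tree $g\Lambda$, and is isomorphic to it.

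Edges of $L_e$ have angular length $\pi/3$. By Lemma~\ref{lem:link}, in each of the three cases the link contains every geodesic of length less than $\pi$ between two of its points. The map is thus a local isometry, and so an isometric embedding \cite[II.4.14]{BH}.

Deleting the type $2$ vertices from the carrier does not change its homotopy type, since their links are trees. What remains is homotopy equivalent to the wall, which is therefore a tree. The wall is two-sided because it continues into every chamber at each junction. Finally, there are finitely many orbits of pieces and each piece lies in one wall. So the stabiliser acts cocompactly on the carrier, and properly and cocompactly on the wall. We conclude with Lemma~\ref{lem:hyp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
Adding an isolated vertex, or a pendant edge labelled $2$, amalgamates $G_N$ with a finite group over a finite subgroup. This preserves the conclusion. We may thus assume that $\Gamma$ is of XL-type with no isolated vertex, and then $G_N$ is hyperbolic by Lemma~\ref{lem:hyp}.

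Let $\omega$ be a wall of $D_W$. The elements $w$ with $w\omega\cap\omega\neq\varnothing$ form finitely many double cosets of the stabiliser of $\omega$, and this stabiliser is separable. Hence $W_\Gamma$ has a finite-index normal subgroup $W_0$ such that any two $W_0$-translates of a wall are equal or disjoint. Let $G_0\leq G_N$ be its preimage. The map $D\to D_W$ sends walls into walls. If two $G_0$-translates of a wall of $D$ meet, they have pieces in a common chamber and they map into the same wall of $D_W$. That wall has at most one piece per chamber, so the two pieces agree and the translates are equal.

Let $\mathcal W_1,\dots,\mathcal W_n$ be the $G_0$-orbits of walls of $D$, and let $D_j$ be the complement of the walls in $\mathcal W_1\cup\dots\cup\mathcal W_j$. All walls are subcomplexes of one invariant subdivision of $D$ with finitely many orbits of cells.

\medskip
\noindent\underline{Claim:} Each component $Y$ of $D_j$ is simply connected and has a quasiconvex stabiliser $G_Y\leq G_0$. If $j<n$, then $G_Y$ splits as a finite graph of groups with quasiconvex edge groups, whose vertex groups are stabilisers of components of $D_{j+1}$.
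\medskip

The first sentence holds for $j=0$. Assume it for some $j<n$. The walls of $\mathcal W_{j+1}$ meet $Y$ in pairwise disjoint two-sided trees. As $Y$ is simply connected, the dual graph is a tree, and van Kampen's theorem shows that the complementary regions are simply connected. The group $G_Y$ acts on the dual tree with finite quotient. There are no inversions, since the side of a piece that contains the chosen neighbourhood defines an invariant co-orientation. An edge stabiliser acts cocompactly on a subtree of a wall. It is thus a finitely generated subgroup of a virtually free quasiconvex subgroup, and so is quasiconvex. The vertex groups are then quasiconvex, and the claim follows by induction.

\medskip

A component of $D_n$ crosses no piece, so it is contained in the union of the chambers around a single vertex. Its stabiliser therefore fixes a point of $D$. It is then finite or conjugate to a finitely generated subgroup of some $Q_e$, and is virtually special. By Theorem~\ref{thm:wise} and downward induction on $j$, so is $G_0$.
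\end{proof}

\subsection{Elements of finite order}

Let $\Gamma$ be admissible. The \textbf{principal subgroups} of $G_N$ are the groups $\gen s$, and the groups $\gen{z_e}$ with $m_e\geq4$. An element is \textbf{principal} if it is conjugate into one of them. The \textbf{elementary subgroups} are:
\begin{itemize}
\item the cyclic groups $\gen s$, and $\gen{x_e}$, $\gen{\Delta_e}$ for $m_e\geq4$;
\item the groups $\gen{a,b}\cong(\Z/N)^2$, where $(a,b)=(s,z_e)$ with $s\in e$ and $m_e\geq4$, or $\{a,b\}$ is an edge labelled $2$. We say that these have \textbf{rank two}.
\end{itemize}
The fixed set in $D$ of a non-trivial element is convex and contains no type $0$ vertex, so it is empty or a tree. As in \cite{MP}, the fixed set of a conjugate of a generator is called a \textbf{standard tree}.

\begin{lemma}\label{lem:torsion}
The following hold in $G_N$.
\begin{enumerate}
\item Every finite subgroup is conjugate into an elementary subgroup.
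\item If $1\neq g\in\gen s$, then $\Fix(g)=\Fix(s)$, and $C(g)=C(s)$ is the stabiliser of this tree. Distinct standard trees share at most one point, which is a type $2$ vertex.
\item If $m_e\geq4$ and $1\neq g\in\gen{z_e}$, then $\Fix(g)=\{v_e\}$ and $C(g)=Q_e$.
\item The principal elements of a rank two elementary subgroup $\gen{a,b}$ are those of $\gen a\cup\gen b$. The principal elements of $\gen{x_e}$ and of $\gen{\Delta_e}$ are those of $\gen{z_e}$.
\item If $g$ has finite order and is not principal, then $C(g)$ is finite.
\item If $Z\neq Z'$ are conjugates of principal subgroups, then $C(Z)\cap C(Z')$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A finite subgroup fixes a vertex of $D$. If it lies in $Q_e$ with $m_e\geq4$, it also fixes a point of $\mathbb H^2$.

(2) By Lemma~\ref{lem:link}(2), two type $1$ vertices of $\Fix(g)$ with a common neighbour of type $2$ have the same stabiliser. This is also clear for the label $2$. As $\Fix(g)$ is connected, all its type $1$ vertices have stabiliser $\gen s$. This gives the statements about trees, and shows that the stabiliser of $\Fix(s)$ normalises $\gen s$. It centralises $\gen s$ because $\ell$ modulo $N$ is defined on $G_N$ and injective on $\gen s$.

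(3) The element $g$ acts trivially on $\mathcal T$, so it fixes no vertex of $L_e$.

(4) The remaining elements of these subgroups fix no vertex of $L_e$, so their fixed set is $\{v_e\}$. By (2) and (3), a principal element with this fixed set exists only if $m_e\geq4$, and then lies in $\gen{z_e}$.

(5) Up to conjugation $\Fix(g)=\{v_e\}$, so $C(g)\leq Q_e$. Either $Q_e$ is finite, or $g$ is a non-trivial rotation of $\mathbb H^2$ and $C(g)$ fixes its centre.

(6) Otherwise an element $h$ of infinite order centralises $Z$ and $Z'$. The group $C(h)$ is virtually cyclic with infinite centre, so its torsion elements form a finite subgroup. Hence $\Fix(Z)$ meets $\Fix(Z')$. By (2) and (3), they meet in a single type $2$ vertex, say $v_e$, and one of them is a standard tree. So $h$ lies in $Q_e$ and centralises the stabiliser of a vertex of $L_e$. This centraliser is finite, as in (5), a contradiction.
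\end{proof}

By (2) and (3), the normaliser of a principal subgroup equals its centraliser. In view of (6), Theorem~\ref{thm:tools}(3) therefore applies to the centralisers of a set of representatives of the conjugacy classes of principal subgroups.

\section{The image of a dihedral subgroup}\label{sec:dihedral}

We now compare two Artin groups with the same completion. Objects attached to $\Gamma'$ carry a prime. Our aim is the following:

\begin{proposition}\label{prop:dihedral}
Let $\Gamma$ be of XL-type, let $\Gamma'$ be arbitrary, and let $\varphi:\wh A_{\Gamma'}\to\wh A_\Gamma$ be an isomorphism.
\begin{enumerate}
\item The graph $\Gamma'$ is of XL-type, and $\varphi$ induces a bijection between the conjugates of the subgroups $\ol A_{e'}$ and the conjugates of the subgroups $\ol A_e$.
\item If neither graph has an isolated vertex, then $\varphi$ induces an isomorphism $\psi:\wh W_{\Gamma'}\to\wh W_\Gamma$. Both $\psi$ and $\psi^{-1}$ send generators to conjugates of generators, and edge subgroups to conjugates of edge subgroups.
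\end{enumerate}
\end{proposition}

Until further notice, $\Gamma$ is only assumed to be admissible. Write $g_N$ for the image in $\wh G_N$ of $g\in\wh A_\Gamma$. We call $g$ \textbf{elliptic} if every $g_N$ has finite order. A root of an elliptic element is elliptic. By Theorem~\ref{thm:tools}(4), torsion in $\wh G_N$ has bounded order, so $g$ is elliptic as soon as all the $g_p$ are.

The \textbf{principal} and \textbf{elementary} subgroups of $\wh A_\Gamma$ are the closed subgroups with the same generators as before, and principal elements are again defined up to conjugacy. We write $Z_s=\ol{\gen s}$, and $Z_e=\ol{\gen{z_e}}$ when $m_e\geq4$. The rank two elementary subgroups are isomorphic to $\wh\Z^2$.

We will often use the following consequence of compactness. Let $H_1,\dots,H_n$ be closed subgroups of $\wh A_\Gamma$, and let $S$ be a subset. If, for infinitely many $N$, the image of $S$ in $\wh G_N$ is conjugate into the image of some $H_i$, then $S$ is conjugate into some $H_i$.

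\begin{lemma}\label{lem:elliptic}
The following hold in $\wh A_\Gamma$.
\begin{enumerate}
\item Two commuting elliptic elements are simultaneously conjugate into an elementary subgroup.
\item If $1\neq g\in Z_s$, then $C(g)=C(s)$. If $1\neq g\in Z_e$ and $hgh^{-1}\in Z_f$, then $e=f$ and $h\in\ol A_e$. In particular, $C(g)=\ol A_e$ in this case.
\item If $g$ is elliptic and not principal, then $C(g)$ is conjugate into an elementary subgroup.
\item The principal elements of a rank two elementary subgroup $\ol{\gen{a,b}}$ lie in $\ol{\gen a}\cup\ol{\gen b}$.
\item Suppose that $g$ is not principal, and that $g^n$ is principal for some integer $n\geq1$. Then, up to conjugation, $g\in\ol{\gen{x_e}}\cup\ol{\gen{\Delta_e}}$ and $g^n\in Z_e$, for some $e$ with $m_e\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:tools}(4), Lemma~\ref{lem:torsion} and compactness throughout. Parts (1) and (4) follow at once from the corresponding parts of Lemma~\ref{lem:torsion}.

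(2) For large $N$, the element $g_N$ is a non-trivial element of $G_N$. In the first case, $g_N$ and $s$ have the same centraliser in $G_N$, hence in $\wh G_N$. In the second case, $g_N$ and $h_Ng_Nh_N^{-1}$ are conjugate in $G_N$, by an element that must send $v_e$ to $v_f$. So $e=f$ and the two elements are equal. Hence $h_N\in\ol Q_e$ for all large $N$.

(3) For large $N$, the element $g_N$ is conjugate to a non-principal element of $G_N$. Its centraliser is then conjugate to a finite subgroup of $G_N$.

(5) The element $g$ is elliptic, so we may assume that it lies in an elementary subgroup. This subgroup is not some $Z_s$. It does not have rank two, by (4) and because $\wh\Z$ is torsion-free. Lemma~\ref{lem:torsion}(4) now gives $g^n\in Z_e$.
\end{proof}

\begin{lemma}\label{lem:hinge}
Every closed subgroup of $\wh A_\Gamma$ isomorphic to $\Z_p^2$ contains a non-trivial elliptic element. If $(g,a,b)$ is a hinge in $\wh A_\Gamma$, then $g$ is principal.
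\end{lemma}

\begin{proof}
Let $T\cong\Z_p^2$. The elements of $T$ whose image in $\wh G_N$ has finite order form a direct summand of $T$, which is non-zero by Theorem~\ref{thm:tools}(2). These summands decrease with $N$, so they are eventually constant. This proves the first assertion.

Let $(g,a,b)$ be a hinge and fix a prime $p$. Set $T_a=\ol{\gen{g_p^2,a_p^2}}$ and $T_b=\ol{\gen{g_p^2,b_p^2}}$. By linear independence, both are isomorphic to $\Z_p^2$ and $T_a\cap T_b=\ol{\gen{g_p^2}}$. Choose non-trivial elliptic elements $\alpha\in T_a$ and $\beta\in T_b$.

Suppose that $g_p$ is not elliptic. For large $N$, the elements $\alpha_N$ and $\beta_N$ are non-trivial and commute with a common element of infinite order. By Lemma~\ref{lem:torsion}(5), each lies in a conjugate of a principal subgroup. By Theorem~\ref{thm:tools}(3), they lie in the same one. So $\alpha_N$ and $\beta_N$ generate a cyclic $p$-group for all large $N$, and one of $\alpha,\beta$ is a $p$-adic power of the other. It is then a non-trivial elliptic element of $T_a\cap T_b$, which forces $g_p$ to be elliptic. This is a contradiction.

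Hence $g$ is elliptic. Its centraliser has a closed subgroup mapping onto $\Z_p^3$, so it is not conjugate into an elementary subgroup. By Lemma~\ref{lem:elliptic}(3), $g$ is principal.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $\Gamma$ be admissible and $\Gamma'$ arbitrary, and identify $\wh A_{\Gamma'}$ with $\wh A_\Gamma$ by an isomorphism. Let $e'$ be an edge of $\Gamma'$ with $m_{e'}\geq3$. Then there is an edge $e$ of $\Gamma$ with $m_e\geq4$ such that, after a conjugation:
\begin{itemize}
\item $z_{e'}\in Z_e$ and $C(z_{e'})=\ol A_e$;
\item $x_{e'}$ is conjugate in $\ol A_e$ to an element of $\ol{\gen{x_e}}\cup\ol{\gen{\Delta_e}}$, and so is $\Delta_{e'}$ if $m_{e'}$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:linking} and~\ref{lem:hinge}, the element $z_{e'}$ is non-trivial and principal. Its root $x_{e'}$ does not commute with the generators of $A_{e'}$, as one sees in $W_{\Gamma'}$. So $C(x_{e'})\neq C(z_{e'})$, and $x_{e'}$ is not principal by Lemma~\ref{lem:elliptic}(2). The same applies to $\Delta_{e'}$ if $m_{e'}$ is odd. Now apply parts (5) and (2) of Lemma~\ref{lem:elliptic}.
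\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dihedral}]
Identify the two completions by $\varphi$. Recall that $\ell'$ sends each generator of $A_{\Gamma'}$ to $1$.

\medskip
\noindent\underline{Claim 1:} No edge of $\Gamma'$ has label $3$.
\medskip

Suppose that $m_{e'}=3$, and let $e$ be given by Lemma~\ref{lem:centre}. Lemma~\ref{lem:linking}(4) gives a surjection $\rho:\ol A_e\to S_3$ such that $\rho(x_{e'})$ has order $3$ and $\rho(\Delta_{e'})$ has order $2$. It kills the central element $z_e$, so $\rho(\Delta_e)^2=1$. Therefore $x_{e'}=y^\lambda$ for some $\lambda\in\wh\Z$ and some $\ol A_e$-conjugate $y$ of $x_e$, and $\rho(x_e)$ has order $3$. It follows that $\Delta_{e'}$ is conjugate to a power of $\Delta_e$. So $\rho(\Delta_e)\neq1$, and $m_e$ is odd.

Since $y^{3\lambda}=z_{e'}\in Z_e$, the integer $k_e=m_e$ divides $3\lambda$. As $\lambda\ell'(y)=\ell'(x_{e'})=2$, it divides $6$. This is impossible for an odd $m_e\geq4$.

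\medskip
\noindent\underline{Claim 2:} The graph $\Gamma'$ is admissible.
\medskip

Suppose that $\{s',t'\}$ has label $2$ and that both ends have valence at least two. By Lemmas~\ref{lem:linking}(2) and~\ref{lem:hinge}, the elements $s'$ and $t'$ are principal. They commute, and by Lemma~\ref{lem:linking}(3) no procyclic group contains both. By parts (1) and (4) of Lemma~\ref{lem:elliptic}, one of them is conjugate into some $Z_e$. It is then a $k_e$-th power, with $k_e\geq2$. This contradicts $\ell'(s')=\ell'(t')=1$.

\medskip

We may now apply Lemma~\ref{lem:centre} in both directions. As $\ol A_e=C(z_e)$ and $\ol A_{e'}=C(z_{e'})$, the conjugates of the groups $\ol A_e$ are exactly the conjugates of the groups $\ol A_{e'}$ with $m_{e'}\geq4$.

\medskip
\noindent\underline{Claim 3:} No edge of $\Gamma'$ has label $2$.
\medskip

Suppose that $\{s',t'\}$ has label $2$, with $t'$ of valence one. Let $\chi$ be the homomorphism to $\Z/2$ that sends $t'$ to $1$ and the other generators of $A_{\Gamma'}$ to $0$. It kills $\ol A_{e'}$ whenever $m_{e'}\geq4$. Hence it kills every $\ol A_e$, and so every non-isolated vertex of $\Gamma$.

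By Lemmas~\ref{lem:linking}(3) and~\ref{lem:hinge}, the group $\ol{\gen{s',t'}}$ contains an elliptic element $\alpha\neq1$. Conjugate it into an elementary subgroup. If $s$ is an isolated vertex of $\Gamma$, then $C(s)=Z_s$ is procyclic, so $\alpha\notin Z_s$. Hence, for large $N$, the element $\alpha_N$ is a non-trivial element of the free factor of $G_N$ generated by the non-isolated vertices. Its centraliser in $\wh G_N$ lies in the closure of that factor. So $\chi$ kills $C(\alpha)$, which contains a conjugate of $t'$. This contradiction proves the claim, and (1).

\medskip

For (2), let $\varepsilon:\wh A_\Gamma\to\{\pm1\}$ send every generator of $A_\Gamma$ to $-1$. Let $e'=\{s',t'\}$, and conjugate as in Lemma~\ref{lem:centre}, so that $\ol A_{e'}=\ol A_e$. We show that $\varepsilon(s')=\varepsilon(t')$. If $m_{e'}$ is odd, then $s'$ and $t'$ are conjugate. If $m_{e'}$ is even, then $\ol A_e$ maps onto $W_{e'}$, hence onto $(\Z/2)^2$, so $m_e$ is even. In that case $\varepsilon(x_e)=\varepsilon(\Delta_e)=1$, and $\varepsilon(x_{e'})=1$ by Lemma~\ref{lem:centre}.

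Since $\varepsilon$ is non-trivial on $\ol A_e$, we get $\varepsilon(s')=\varepsilon(t')=-1$. The image of $\ol A_e$ in $\wh W_\Gamma$ is $W_e$, so $s'$ and $t'$ map to reflections that generate $W_e$. Thus $\varphi$ descends to a map $\wh W_{\Gamma'}\to\wh W_\Gamma$ with the stated properties. By symmetry, so does $\varphi^{-1}$.
\end{proof}

\section{Cycles of standard trees in the completion}\label{sec:cycles}

In this section $\Gamma$ is of XL-type, with no isolated vertex. The letter $G$ stands for either $G_N$ or $W_\Gamma$. In the second case, $Q_e$ means $W_e$ and $D$ means $D_W$. Lemma~\ref{lem:torsion}(2) holds for $W_\Gamma$ with the same proof.

\begin{definition}
Let $X$ be the bipartite graph whose vertices are the conjugates in $G$ of the subgroups $\gen s$ and of the subgroups $Q_e$, with edges given by inclusion. Define $\wh X$ in the same way, using the conjugates in $\wh G$ of the subgroups $\gen s$ and $\ol Q_e$.

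A \textbf{$k$-loop} is a closed path with $2k$ edges. An embedded cycle of $\Gamma$ with successive vertices and edges $s_1,e_1,\dots,s_k,e_k$ gives a $k$-loop $\gen{s_1},Q_{e_1},\dots,\gen{s_k},Q_{e_k}$. We call such a loop \textbf{basic}.
\end{definition}

Taking fixed sets identifies the vertices of $X$ with the standard trees and the type $2$ vertices of $D$, and we use this language for $\wh X$ too. Graphs of this kind go back to Crisp \cite{Cri}. The vertex stabilisers of $X$ are the conjugates of the $C(s)$ and of the $Q_e$, and are quasiconvex. Taking closures embeds $X$ in $\wh X$.

\begin{lemma}\label{lem:transport}
Every edge of $\wh X$ is a $\wh G$-translate of an edge of $X$. If $g\in\wh G$ sends a vertex $y$ of $X$ to a vertex $y'$ of $X$, then $g$ lies in the closure of $\{h\in G\mid hy=y'\}$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:tools}(4) both to $G$ and to $Q_e$. A conjugate of $\gen s$ contained in $\ol Q_e$ is $\ol Q_e$-conjugate to a subgroup of $Q_e$, and that subgroup is $G$-conjugate to $\gen s$. This gives the first assertion.

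For the second, choose $c\in G$, conjugate to some $s$ or some $x_e$, whose fixed set in $D$ is exactly $y$. After multiplying $g$ by an element of the closure of the stabiliser of $y'$, we may assume that $gcg^{-1}$ lies in $G$. It then equals $hch^{-1}$ for some $h\in G$, and comparing fixed sets gives $hy=y'$. Finally, $h^{-1}g$ lies in the closure of the centraliser of $c$ in $G$, and this centraliser stabilises $y$.
\end{proof}

In particular, $\wh X$ has finitely many $\wh G$-orbits of vertices and edges, so both sets are profinite spaces. The vertices $v_e$ lie in pairwise distinct orbits.

\begin{definition}
A loop of $\wh X$ is \textbf{primitive} if some continuous function from the edges of $\wh X$ to $\Z/2$ has sum $1$ along this loop and sum $0$ along every shorter loop. A cycle of $\Gamma$ is primitive if its basic loop is.
\end{definition}

This notion depends only on the topological graph $\wh X$. The main result of the section is:

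\begin{proposition}\label{prop:cycles}
\leavevmode
\begin{enumerate}
\item Every primitive loop of $\wh X$ is a $\wh G$-translate of a basic loop. So is every embedded $3$-loop.
\item Suppose that two edges of $\Gamma$ lie on a common embedded cycle. Then they are joined by a chain of primitive cycles of $\Gamma$, each sharing an edge with the next.
\end{enumerate}
\end{proposition}

We begin with the discrete graph. The curvature count below, including the choice of angles, is modelled on \cite[Section 6]{BMV}. Loops are added as $1$-chains with coefficients in $\Z/2$.

\begin{lemma}\label{lem:GB}
Every loop of $X$ is either a $G$-translate of a basic loop or a sum of shorter loops.
\end{lemma}

\begin{proof}
Let the loop pass through $T_1,v_1,\dots,T_k,v_k$, where the $T_i$ are standard trees. We may assume that it is embedded. Then $k\geq3$, since distinct standard trees share at most one vertex. If two non-consecutive trees meet, their common vertex splits the loop into two shorter ones. So we may also assume that the segments $[v_{i-1},v_i]\subseteq T_i$ form a simple closed curve $\gamma$ in $D$.

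Let $E\to D$ be a reduced disc diagram for $\gamma$. It is a topological disc, and we give its triangles the angles $\pi/3,\pi/2,\pi/6$. The curvature of a vertex is $2\pi$ minus its total angle if it is interior, and $\pi$ minus its total angle otherwise. By the Gauss--Bonnet formula, the curvatures add up to $2\pi$. They are as follows.
\begin{itemize}
\item A type $0$ vertex $u$ is interior. Its link has $2k_u$ edges, with $k_u\geq3$, and its curvature is $-\frac{2\pi}3(k_u-3)$.
\item A type $1$ vertex has non-positive curvature.
\item A type $2$ vertex other than the $v_i$ has negative curvature. Indeed, by Lemma~\ref{lem:link} its angle is at least $8\pi/3$ if it is interior, and at least $4\pi/3$ otherwise.
\item Each $v_i$ has curvature at most $2\pi/3$. Equality holds only if exactly one edge joins it to a type $0$ vertex.
\end{itemize}
It follows that $\sum_u(k_u-3)\leq k-3$.

Suppose that $k_u\geq k$ for some $u$. Then all the inequalities are equalities. So the $v_i$ are the only type $2$ vertices of $E$, and there are only $k$ edges between vertices of types $0$ and $2$. All of them end at $u$. Thus $u$ is the only type $0$ vertex, and $\gamma$ lies in one chamber. The loop is then a translate of a basic loop.

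Otherwise $k_u<k$ for all $u$. Modulo $2$, the curve $\gamma$ is the sum of the images of the links of the type $0$ vertices. Send each edge $[w,v]$ of $D$, with $w$ of type $1$ and $v$ of type $2$, to the edge of $X$ that joins $v$ to the standard tree through $w$. This expresses our loop as a sum of $k_u$-loops.
\end{proof}

\begin{lemma}\label{lem:approx}
Every $k$-loop of $\wh X$ is a limit of $k$-loops of $X$.
\end{lemma}

\begin{proof}
Write the edges of the loop as $g_i\epsilon_i$, for $i\in\Z/2k$, where $g_i\in\wh G$ and $\epsilon_i$ is an edge of $X$. The element $c_i=g_i^{-1}g_{i+1}$ sends the initial vertex of $\epsilon_{i+1}$ to the terminal vertex of $\epsilon_i$. Let $S_i$ be the set of elements of $G$ that do the same. By Lemma~\ref{lem:transport}, it is a coset of a quasiconvex subgroup, and $c_i\in\ol S_i$. Note that $c_1\cdots c_{2k}=1$.

Let $U$ be an open normal subgroup of $\wh G$. Each $S_i\cap c_iU$ is again a coset of a quasiconvex subgroup, with $c_i$ in its closure. So the identity lies in the closure of the product of these cosets. By Theorem~\ref{thm:tools}(1), there are $b_i\in S_i\cap c_iU$ with $b_1\cdots b_{2k}=1$. Choose $h_1\in G\cap g_1U$ and put $h_{i+1}=h_ib_i$. The edges $h_i\epsilon_i$ form a $k$-loop of $X$, and $h_i\in g_iU$ for all $i$.
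\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
(1) Approximate the loop by loops of $X$. If it is primitive, with witnessing function $f$, then $f$ has sum $1$ on all sufficiently close approximations. These are therefore not sums of shorter loops. If it is an embedded $3$-loop, then close approximations are embedded. Again they are not sums of shorter loops, since all $1$-loops and $2$-loops of $X$ are zero as chains. In both cases the approximations are translates of basic loops, by Lemma~\ref{lem:GB}. The $\wh G$-translates of basic $k$-loops form a compact set, which thus contains the given loop.

(2) Consider the equivalence relation on $E(\Gamma)$ generated by lying on a common primitive cycle. Suppose that an embedded cycle $c$ has edges both inside and outside some class $F$. Let $s$ be a vertex of $c$ at which exactly one of the two edges of $c$ belongs to $F$. Choose a clopen set $O$ of standard trees of $\wh X$ that contains $\gen s$, but does not contain $\gen t$ for any other generator $t$. For an edge $(T,v)$ of $\wh X$, put $f(T,v)=1$ if $T\in O$ and $v\in\wh Gv_e$ for some $e\in F$. Put $f(T,v)=0$ otherwise.

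The function $f$ is continuous and has sum $1$ on the basic loop of $c$. A shortest loop on which $f$ has sum $1$ is primitive. By (1), it is a translate of the basic loop of a primitive cycle. The edges of that cycle are all in $F$ or all outside $F$, so each tree of the loop contributes an even amount to the sum. This is a contradiction.
\end{proof}

\section{Profinite rigidity}\label{sec:rigid}

We now prove Theorem~\ref{thm:main}. Call two edges of a graph equivalent if they are equal or lie on a common embedded cycle. The subgraph formed by an equivalence class is a \textbf{block}. Blocks are induced subgraphs, and an embedded path between two vertices of a block stays in that block.

\begin{lemma}\label{lem:blocks}
Let $\psi:\wh W_{\Gamma'}\to\wh W_\Gamma$ be as in Proposition~\ref{prop:dihedral}(2). There is a bijection $B'\mapsto B$ between the blocks of $\Gamma'$ and those of $\Gamma$ with the following property. For each $B'$, after composing $\psi$ with an inner automorphism, it restricts to an isomorphism $\psi_B:W_{B'}\to W_B$ that sends reflections onto reflections.
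\end{lemma}

\begin{proof}
The map $\psi$ induces an isomorphism of topological graphs $\wh X'\to\wh X$. On orbits of type $2$ vertices, it induces a bijection $e'\mapsto e$ from $E(\Gamma')$ to $E(\Gamma)$. Fix an edge $e_0'$ of $B'$, and let $B$ be the block containing $e_0$. Conjugate so that $\psi(v_{e_0'})=v_{e_0}$.

Call an edge $e'$ \textit{good} if $e\subseteq B$ and $\psi(v_{e'})\in W_Bv_e$. Suppose that a primitive cycle $c'$ contains a good edge $e'$. By Proposition~\ref{prop:cycles}(1), $\psi$ sends the basic loop of $c'$ to the translate, by some $g\in\wh W_\Gamma$, of the basic loop of a cycle $c$. This cycle contains $e$, so $c\subseteq B$. Moreover $gv_e\in W_Bv_e$, and the stabiliser of $v_e$ in $\wh W_\Gamma$ is $W_e$ by Lemma~\ref{lem:transport}. Hence $g\in W_B$, and all the edges of $c'$ are good.

By Proposition~\ref{prop:cycles}(2), all the edges of $B'$ are good. So $\psi$ sends each edge subgroup of $W_{B'}$ to a $W_B$-conjugate of an edge subgroup of $W_B$, and $\psi(W_{B'})\subseteq W_B$. The same argument applies to $\psi^{-1}$, with the same normalisation. Hence the edge bijection sends $B'$ onto $B$, and $\psi(W_{B'})=W_B$. Reflections correspond by Proposition~\ref{prop:dihedral}(2) and Theorem~\ref{thm:tools}(4).
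\end{proof}

It remains to put the blocks together. Recall that two generators of a Coxeter group are conjugate if and only if they are joined by a path with odd labels. Consequently, if a conjugacy class $\mathcal C$ of reflections of $W_\Gamma$ meets $W_B$, then $\mathcal C\cap W_B$ is a single conjugacy class of $W_B$.

\begin{lemma}\label{lem:assemble}
Let $\Gamma$ have no isolated vertex. Choose a reflection $r_{B,\mathcal C}\in\mathcal C\cap W_B$ whenever this set is non-empty. Let $M$ be the quotient of the free product of the groups $W_B$ by all the relations $r_{B_1,\mathcal C}=r_{B_2,\mathcal C}$. Then there is an isomorphism $M\to W_\Gamma$ that restricts to a conjugation on each $W_B$.
\end{lemma}

\begin{proof}
Both groups are free products over the components of $\Gamma$, so we may assume that $\Gamma$ is connected. We argue by induction on the number of blocks, the case of one block being trivial. Write $\Gamma=\Gamma_1\cup B$, where $B$ is a block, $\Gamma_1$ is the connected union of the other blocks, and $\Gamma_1\cap B$ is a vertex $s$. Then $W_\Gamma=W_{\Gamma_1}*_{\gen s}W_B$.

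Generators of $\Gamma_1$ are conjugate in $W_\Gamma$ only if they are conjugate in $W_{\Gamma_1}$. The class of $s$ is the only class that meets both factors. By induction, $M$ is therefore an amalgam of $W_{\Gamma_1}$ and $W_B$, in which a $W_{\Gamma_1}$-conjugate of $s$ is identified with a $W_B$-conjugate of $s$. Applying an inner automorphism to each factor gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (3)$\Rightarrow$(2) is due to Brady--McCammond--M\"uhlherr--Neumann \cite{BMMN}, and (2)$\Rightarrow$(1) is clear. Assume (1), so that $\wh A_{\Gamma'}\cong\wh A_\Gamma$. By Proposition~\ref{prop:dihedral}(1), the graph $\Gamma'$ is of XL-type.

Let $r$ be the number of isolated vertices of $\Gamma$, and let $\Gamma_0$ be the rest of the graph. The quotient of $\wh A_\Gamma$ by the closed normal subgroup generated by the $\ol A_e$ is free profinite of rank $r$. By Proposition~\ref{prop:dihedral}(1), the graph $\Gamma'$ also has $r$ isolated vertices. For every finite group $F$ we have
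\[|\Hom(A_\Gamma,F)|=|F|^r\cdot|\Hom(A_{\Gamma_0},F)|,\]
and likewise for $\Gamma'$. So $A_{\Gamma_0}$ and $A_{\Gamma_0'}$ have equally many homomorphisms to each finite group. By induction on $|F|$, they have equally many surjections onto each finite group, and hence the same finite quotients. We may therefore assume that $r=0$.

Let $\psi$ be given by Proposition~\ref{prop:dihedral}(2). By Theorem~\ref{thm:tools}(4), it induces a bijection $\mathcal C'\mapsto\mathcal C$ between the conjugacy classes of reflections of $W_{\Gamma'}$ and of $W_\Gamma$. Each map $\psi_B$ of Lemma~\ref{lem:blocks} sends $\mathcal C'\cap W_{B'}$ onto $\mathcal C\cap W_B$. Choose the reflections $r_{B',\mathcal C'}$ arbitrarily, and set $r_{B,\mathcal C}=\psi_B(r_{B',\mathcal C'})$. Lemma~\ref{lem:assemble} then yields an isomorphism $W_{\Gamma'}\to W_\Gamma$ that sends reflections onto reflections.

M\"uhlherr--Weidmann proved that, when all labels are at least $3$, two Coxeter generating sets with the same reflections have twist equivalent graphs \cite{MW}. This gives (3).
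\end{proof}

\section{Automorphisms of the completion}\label{sec:aut}

We finish with the proof of Theorem~\ref{thm:aut}. Let $\Gamma$ be a complete graph of XL-type with at least three vertices, and let $\varphi\in\Aut(\wh A_\Gamma)$.

\begin{lemma}\label{lem:pair}
Let $f=\{u,w\}$ be an edge. If $h\in\ol Q_f\leq\wh G_N$ preserves the pair of subgroups $\{\gen u,\gen w\}$, then $h\in\gen{\Delta_f}$.
\end{lemma}

\begin{proof}
If $h$ exchanges the two subgroups, then $u$ and $w$ are conjugate in $W_f$. So $m_f$ is odd, and we may replace $h$ by $h\Delta_f$. Thus we can assume that $h$ normalises both subgroups. Using $\ell$ modulo $N$, we see that it centralises them. It then centralises the non-principal element $uz_f$, and so lies in $G_N$ by Lemma~\ref{lem:torsion}(5) and Theorem~\ref{thm:tools}(4). It is therefore an element of $Q_f$ fixing $p_u$ and $p_w$, that is, a power of $z_f$.
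\end{proof}

\begin{lemma}\label{lem:chamber}
There are $g\in\wh A_\Gamma$, a permutation $\sigma$ of $V(\Gamma)$, and units $\lambda_s\in\wh\Z^\times$ such that $\varphi(s)=g\,\sigma(s)^{\lambda_s}g^{-1}$ for every generator $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:centre}, each $\varphi(z_e)$ is conjugate into some $Z_f$. By Lemmas~\ref{lem:linking}(2) and~\ref{lem:hinge}, each $\varphi(s)$ is principal. It is not a proper power, since $\ell(s)=1$, so it is conjugate into $Z_u$ for some generator $u$. The same holds for $\varphi^{-1}$. Hence $\varphi$ induces an automorphism of each $\wh G_N$. Using Proposition~\ref{prop:dihedral}(1), it also induces an automorphism of the corresponding graph $\wh X$.

Fix $N$. By Proposition~\ref{prop:cycles}(1), for each triangle $c$ of $\Gamma$ there is $g_c\in\wh G_N$ such that $\varphi$ sends the basic loop of $c$ to the $g_c$-translate of a basic loop. Suppose that $c_1$ and $c_2$ share an edge $e$, and let $f$ be the edge with $\varphi(v_e)\in\wh G_Nv_f$. By Lemmas~\ref{lem:transport} and~\ref{lem:pair}, we have $g_{c_1}^{-1}g_{c_2}\in\gen{\Delta_f}$.

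\medskip
\noindent\underline{Claim:} All the elements $g_c$ are equal.
\medskip

It is enough to consider four vertices $s,t_1,t_2,t_3$ and the three triangles $c_i=\{s,t_j,t_k\}$, where $\{i,j,k\}=\{1,2,3\}$. After a conjugation we have $g_{c_1}=1$, and then every $g_{c_i}$ lies in $G_N$. The image of $\gen s$ is a standard tree $T\subset D$, containing the three distinct vertices $v_i=\varphi(v_{\{s,t_i\}})$. The chamber $g_{c_i}K$ contains a type $1$ vertex of $T$ adjacent to $v_j$ and $v_k$. Three vertices of a tree that are pairwise at distance two have a common neighbour, so the three chambers share a type $1$ vertex. Thus $g_{c_i}^{-1}g_{c_j}$ fixes a type $1$ vertex. Since it is a power of some $\Delta_f$, it is trivial. This proves the claim.

\medskip

So for each $N$ there are $g\in\wh G_N$ and a permutation $\sigma$ such that the image of $\varphi(s)$ generates $g\gen{\sigma(s)}g^{-1}$ for every $s$. The lemma follows by compactness.
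\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
We may assume that $g=1$ in Lemma~\ref{lem:chamber}. Let $e=\{s,t\}$, and put $u=\sigma(s)$, $w=\sigma(t)$ and $f=\{u,w\}$. The element
\[\varphi(\Delta_e)=u^{\lambda_s}w^{\lambda_t}u^{\lambda_s}\cdots\qquad(m_e\text{ factors})\]
preserves the pair $\{Z_u,Z_w\}$. By Lemma~\ref{lem:pair}, its image in $Q_f$ is a power of $\Delta_f$. The partial products $1,\ u^{\lambda_s},\ u^{\lambda_s}w^{\lambda_t},\dots$ form a non-backtracking path with $m_e+1$ edges in $L_f$. Its first and last edges have the same projection to the tiling $\mathcal T$ by $m_f$-gons. The projected path therefore contains a simple closed curve of length at most $m_e$, and $m_f\leq m_e$ by \eqref{eq:area}.

Since $\sigma$ permutes the edges, all these inequalities are equalities, and $\sigma\in\Aut(\Gamma)$. By \eqref{eq:area} again, the projected path goes round a single polygon. It turns in the same direction, and by a single step, at each vertex. Hence $\lambda_s\equiv\lambda_t\equiv\pm1$ modulo $N$. This holds for every $N$ and every edge, so the $\lambda_s$ are all equal to $1$ or all equal to $-1$.

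We have shown that $\Aut(\Gamma)\times\Z/2$ maps onto $\Out(\wh A_\Gamma)$. An element of the kernel preserves $\ell$, so it lies in $\Aut(\Gamma)$. By Lemma~\ref{lem:elliptic}(2), it preserves every edge of $\Gamma$. As $\Gamma$ is complete with at least three vertices, it is trivial.
\end{proof}

\end{document}
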